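\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Pr{\mathbb P}\def\ve{\varepsilon}
\newtheorem{pro}{PROPOSITION}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{thm}{THEOREM}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}

\title{Sharp persistence asymptotics for stationary Gaussian processes whose spectral density vanishes at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the probability $P(T)$ that a centered stationary Gaussian process stays positive on $[0,T]$, when its spectral density vanishes at the origin. For a zero of finite order, and for a zero of type $\exp(-2c|\lambda|^{-A})$, we find the asymptotics of $\log P(T)$ with the exact constant. This covers sequences, band-limited processes and stretched exponential spectral tails. A zero of infinite order acts as a shrinking spectral gap with soft edges, as it does in the singularly perturbed Laguerre ensemble. For sequences whose spectral density is positive exactly outside a gap $(-\delta,\delta)$, we prove that $-T^{-2}\log P(T)$ tends to $\frac{\pi-\delta}4\tan\frac\delta2-\frac12\log\cos\frac\delta2$. For spectral tails $|\lambda|^{-\eta}$, a zero of order $\alpha$ gives $-\log P(T)\asymp T^{1+\alpha/\eta}$, and deeper zeros give doubly exponential decay at an explicit rate.

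\medskip
\noindent{\it 2020 Mathematics subject classification:} 60G15; 60G10; 42A38; 31A15

\noindent{\it Keywords:} persistence; stationary Gaussian process; spectral gap; zero of infinite order; soft edge

\section{Introduction and statement of results}

Let $f$ be a real centered stationary Gaussian process on $\Z$, or on $\R$ with continuous paths, and write
\begin{equation}
\mathbb E f(s)f(t)=\int e^{i\lambda(t-s)}\,d\mu(\lambda).
\end{equation}
The spectral measure $\mu$ is finite and even, and it lives on $[-\pi,\pi]$ in discrete time. We denote by $\rho$ the density of its absolutely continuous part. The persistence probability is
\begin{equation}
P(T)=\Pr\big(f(t)>0\ \text{for all times}\ t\in[0,T]\big).
\end{equation}

The decay of $P(T)$ has been studied since the work of Slepian \cite{Sl}. It is governed by the behavior of $\mu$ at the origin. Suppose that $\rho(\lambda)\asymp|\lambda|^\alpha$ there. Under mild assumptions, $-\log P(T)$ has order $T^{1+\alpha}\log T$ for $-1<\alpha<0$ and order $T$ for $\alpha=0$; see \cite{DM,FF,FFN}. Feldheim, Feldheim and Mukherjee \cite{FFM} proved that $T^{-1}\log P(T)$ converges when $\mu$ has a positive density at the origin and satisfies a weak moment condition.

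Less is known when $\rho$ vanishes at the origin. The correlations then change sign, and the decay is faster than exponential. Feldheim, Feldheim and Nitzan \cite{FFN} proved that $P(T)\le e^{-c_1T\log T}$ for $\alpha>0$. They obtained stronger upper bounds for deeper zeros and for heavy spectral tails, including a doubly exponential bound when heavy tails are combined with a gap. Feldheim, Feldheim, Jaye, Nazarov and Nitzan \cite{FFJNN} showed that a gap alone forces $P(T)\le e^{-c_1T^2}$. For sequences, Krishna and Krishnapur \cite{KK} gave lower bounds of the forms $e^{-CT\log T}$ and $e^{-CT^2}$, so these two orders are attained on $\Z$.

As far as we know, three questions have remained open. What are the constants in these two regimes? What is the order of $\log P(T)$ between them, that is, for a zero of infinite order? What is the order in continuous time when the spectrum is unbounded? We answer them below for the standard classes of zeros and tails. The cases of a gap that we do not settle are listed in Remark \ref{r:open}.

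Our starting point comes from random matrix theory. Xu, Dai and Zhao \cite{XDZ} analyzed the weight $x^\alpha e^{-x-t/x}$, which has a zero of infinite order at the hard edge. They rescaled so that this zero balances the oscillation of the orthogonal polynomials. On that scale the zero opens a gap, which ends at a soft edge and is described by the phase function $(\zeta+1)^{3/2}/\zeta$. We show that the same mechanism decides the persistence problem. We need only the phase function, and not the Riemann--Hilbert parametrix built on it. On the other hand, we need the extremal functions to be Fourier transforms of \emph{positive} measures. Zeros of infinite order have also been studied in linear prediction, where no positivity is involved; see \cite{BGT}.

\subsection{A phase function and an extremal problem}

We consider two kinds of zeros. In both, $\mu$ is absolutely continuous near $0$, and as $\lambda\to0$,
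\begin{description}
\item(Z1) $\log\rho(\lambda)\sim\alpha\log|\lambda|$ with $\alpha>0$;
\item(Z2) $\log\rho(\lambda)\sim-2c|\lambda|^{-A}$ with $A,c>0$.
\end{description}
Throughout, $L=T/2$. In case (Z2) we put
\begin{equation}\label{scales}
p=\frac1{A+1},\qquad \beta=\int_0^1\frac{s^{A-1}\,ds}{\sqrt{1-s^2}},\qquad a=\Big(\frac c{\beta L}\Big)^{p},\qquad M=aL.
\end{equation}
Thus $c|ax|^{-A}=M\beta|x|^{-A}$. The points $\pm a$ will be the soft edges. With the principal square root, define
\begin{equation}\label{UgF}
U(z)=\int_0^1\Re\sqrt{\ell^{-2p}-z^2}\,d\ell,\qquad g(y)=U(iy),\qquad F(u)=\inf_{y\in\R}\big(g(y)-uy\big).
\end{equation}

\begin{pro}\label{p:phase}
The function $U$ is continuous on $\mathbb C$ and harmonic in $\Omega=\mathbb C\setminus\{x\in\R:|x|\ge1\}$, and $U(z)-\Re\sqrt{1-z^2}$ is bounded. For real $x$ we have $U(x)\le\beta|x|^{-A}$, with equality if $|x|\ge1$. The function $F$ is continuous, even and concave on $[-1,1]$, and
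\begin{equation}\label{Fvalues}
F(\pm1)=0,\qquad F(0)=\frac{A+1}A,\qquad \int_{-1}^1F(u)\,du=\frac{2A(A+1)}{2A+1}\,\beta^2 .
\end{equation}
\end{pro}

\begin{rem}
For $A=2$ and $\zeta=-z^2$, one finds $U=\Re\big[(\zeta+1)^{3/2}/\zeta-1/\zeta\big]$. This is the phase function of \cite[Sec.~6]{XDZ} with its pole removed. With $c=t/2$ and $L=2\sqrt n$, the point $a^2=2^{-4/3}n^{-1/3}t^{2/3}$ is the soft edge found there.
\end{rem}

For a finite measure $\nu$ on $[-L,L]$, let $\hat\nu(\lambda)=\int e^{-i\lambda t}d\nu(t)$ and
\[
\|\nu\|^2=\int|\hat\nu|^2\,d\mu .
\]
This is the variance of $\int f\,d\nu$. A function $w$ is identified with $w(t)\,dt$, where $dt$ is counting measure in discrete time. We call $w$ a \emph{window} if it is nonnegative and supported in $[-L,L]$. The next result says that $e^{MF(t/L)}$ is the largest profile that a window of norm one can have.

\begin{pro}\label{p:ext}
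Assume (Z2) and fix $0<\ve<1$. The following hold for all large $T$.
\begin{description}
\item(a) There is a window $w$ with $\|w\|^2\le e^{-\ve M/2}$ and $w(t)\ge e^{M(F(t/L)-\ve)}$ for $|t|\le(1-\ve)L$.
\item(b) Every finite positive measure $\nu$ on $[-L,L]$ satisfies $\int e^{-M(F(t/L)+\ve)}\,d\nu(t)\le\|\nu\|$.
\end{description}
\end{pro}

\subsection{Main results}

\subsection*{Zeros of finite and infinite order}

Away from the origin, we first assume one of two conditions. To each we attach a function $\Psi$.
\begin{description}
\item(B) The support $E$ of $\mu$ is compact, and $\rho>0$ almost everywhere on $E$. Time may be discrete or continuous. We put $\Psi(m)=|E|\,m/(2\pi)$.
\item(S) Time is continuous, $\mu$ is absolutely continuous outside a compact set, and $\log\rho(\lambda)\sim-2d|\lambda|^\gamma$ as $|\lambda|\to\infty$, with $d,\gamma>0$. We put
\[
\Psi(m)=\frac1{2\pi}\int_\R(m-d|\lambda|^\gamma)_+\,d\lambda=\frac{\gamma\,m^{1+1/\gamma}}{\pi(\gamma+1)d^{1/\gamma}} .
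\]
\end{description}
As Section \ref{s:gauss} shows, $\Psi(m)$ is the cost per unit time of keeping $|f|$ below $e^{-m}$.

\begin{thm}\label{t:main}
Assume (B) or (S), and let $T\to\infty$.
\begin{description}
\item(a) Under (Z1), $\ -\log P(T)\sim T\,\Psi\big(\frac\alpha2\log T\big)$.
\item(b) Under (Z2), $\ -\log P(T)\sim\frac T2\int_{-1}^1\Psi\big(MF(u)\big)\,du$.
\end{description}
\end{thm}

By \eqref{Fvalues}, the constants are explicit in case (B).

\begin{cor}
Assume (B). Under (Z1), $-\log P(T)\sim\frac{\alpha|E|}{4\pi}\,T\log T$. Under (Z2),
\begin{equation}
-\log P(T)\sim\frac{|E|}{\pi}\,\frac{A(A+1)}{2A+1}\,\beta^2\Big(\frac c\beta\Big)^{\frac1{A+1}}\Big(\frac T2\Big)^{\frac{2A+1}{A+1}} .
\end{equation}
\end{cor}

\begin{rem}
Every exponent between $1$ and $2$ therefore occurs. The sequence with density $e^{-2c/\lambda^2}$ has $-\log P(T)\sim\frac{12}5c^{1/3}(T/2)^{5/3}$. The increments of an i.i.d.\ sequence have $\alpha=2$ and $P(T)=1/(T+2)!$, in agreement with the corollary. For an example of (S), apply Theorem \ref{t:main} to the derivative of the process with covariance $e^{-t^2/2}$. That process is increasing on $[0,T]$ with probability $\exp\{-(\frac4{3\pi}+o(1))\,T(\log T)^{3/2}\}$.
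\end{rem}

\subsection*{A spectral gap}

When the gap has fixed width, the covariance determinant also contributes to the constant.

\begin{thm}\label{t:gap}
Let time be discrete and $0<\delta<\pi$. Suppose that $\mu$ is supported on $\{\delta\le|\lambda|\le\pi\}$ and that $\rho>0$ almost everywhere on this set. Then
\begin{equation}
\lim_{T\to\infty}\frac{-\log P(T)}{T^2}=\frac{\pi-\delta}4\tan\frac\delta2-\frac12\log\cos\frac\delta2 .
\end{equation}
\end{thm}

\subsection*{Power tails}

A rough process is much harder to keep small, and the order of decay changes.

\begin{thm}\label{t:power}
Let time be continuous and $\mu$ absolutely continuous. Suppose that $\rho$ is bounded and that $\rho(\lambda)\asymp|\lambda|^{-\eta}$ for large $|\lambda|$, where $\eta>1$. Let $T\to\infty$.
\begin{description}
\item(a) If $\rho(\lambda)\asymp|\lambda|^\alpha$ near $0$, with $\alpha>0$, then $-\log P(T)\asymp T^{1+\alpha/\eta}$.
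\item(b) Under (Z2), $\ \log(-\log P(T))\sim\frac{2(A+1)}{A\eta}\,M$.
\item(c) If $\rho=0$ on $(-\delta,\delta)$ and $\rho(\lambda)\asymp|\lambda|^{-\eta}$ for $|\lambda|\ge\delta>0$, then
$\log(-\log P(T))=\delta T/\eta+O(\log T)$.
\end{description}
\end{thm}

\begin{rem}\label{r:open}
For a gap of fixed width, we do not determine the constant in continuous time under (B) or (S), nor for sequences whose spectrum has further gaps.
\end{rem}

Section \ref{s:model} solves the extremal problem. Section \ref{s:gauss} contains the Gaussian estimates that convert a profile into a probability. The three theorems are proved in Sections \ref{s:main}, \ref{s:gap} and \ref{s:power}.

\section{A model extremal problem}\label{s:model}

The function $\Re\sqrt{r^2-z^2}$ is the phase that belongs to a true gap $(-r,r)$. Formula \eqref{UgF} writes $U$ as an average of such phases, in the manner of Buyarov and Rakhmanov \cite{BR}. Each of them is realized by a positive window, so their average is realized by a convolution.

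\subsection{Proof of Proposition \ref{p:phase}: the phase function}

For $r\ge1$ we have $|\sqrt{r^2-z^2}-\sqrt{1-z^2}|\le\sqrt{r^2-1}$, since the two roots lie in the same quadrant. As $\ell^{-p}$ is integrable, the first sentence of the proposition follows. The substitution $s=|x|\ell^p$ gives
\[
\int_0^\infty\Re\sqrt{\ell^{-2p}-x^2}\,d\ell=(A+1)|x|^{-A}\int_0^1s^{A-1}\sqrt{1-s^2}\,ds=\beta|x|^{-A}.
\]
If $|x|\ge1$, the integrand on the left vanishes for $\ell>1$. This proves the second sentence.

The function $g$ is even and strictly convex, $g'$ maps $\R$ onto $(-1,1)$, and $g(y)-|y|$ decreases to $0$ as $|y|\to\infty$. Hence $F$ is continuous, even and concave, with $F(\pm1)=0$ and $F(0)=g(0)=1/(1-p)$.

It remains to compute the integral. Integration by parts in $\ell$ gives $\sqrt{1+y^2}=(1-p)g+pyg'$. If $u=g'(y)$, then $F(u)=g(y)-uy$ and $F'(u)=-y$. So $\sqrt{1+y^2}=(1-p)F-uF'$, and
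\[
(2-p)\int_{-1}^1F\,du=\int_\R\sqrt{1+y^2}\,g''(y)\,dy
=2\int_0^1\!\!\int_0^{\pi/2}\sqrt{\cos^2\phi+\ell^{-2p}\sin^2\phi}\;d\phi\,d\ell,
\]
where we put $y=\ell^{-p}\tan\phi$. With $k=\ell^p$ and $s^2=k^2\cos^2\phi+\sin^2\phi$, the right side becomes
\[
2(A+1)\int_0^1\frac{s^2}{\sqrt{1-s^2}}\int_0^s\frac{k^{A-1}\,dk}{\sqrt{s^2-k^2}}\,ds
=2(A+1)\beta\int_0^1\frac{s^{A+1}\,ds}{\sqrt{1-s^2}}=2A\beta^2 .
\]
This proves \eqref{Fvalues}.\qed

\subsection{Proof of Proposition \ref{p:ext}(a): construction of the window}

We use Kaiser's window \cite{Ka}, $k_{r,\ell}(t)=I_0(r\sqrt{\ell^2-t^2})\,1_{\{|t|\le\ell\}}$, where $I_0$ is the modified Bessel function. Its Fourier transform is $2\sinh(\ell\sqrt{r^2-\lambda^2})/\sqrt{r^2-\lambda^2}$. Thus, for real $\lambda$,
\begin{equation}\label{kaiser}
|\hat k_{r,\ell}(\lambda)|\le2\ell\,e^{\ell\Re\sqrt{r^2-\lambda^2}},\qquad\text{and}\qquad|\hat k_{r,\ell}(\lambda)|\le4/|\lambda|\ \text{ if }|\lambda|\ge2r .
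\end{equation}
For $n\ge2$ put $r_j=(j/n)^{-p}$ and
\[
U_n(z)=\frac1n\sum_{j=1}^n\Re\sqrt{r_j^2-z^2},\qquad g_n(y)=U_n(iy).
\]
These are lower Riemann sums on the real and imaginary axes, and $0\le g-g_n\le g(0)-g_n(0)\to0$. Fix $n$ so that $g-g_n\le\ve/4$. Let $v$ be the convolution on $\R$ of the $n$ functions $k_{ar_j,L/n}$. It is a continuous window.

By \eqref{kaiser}, $|\hat v(\lambda)|\le(2L)^ne^{MU_n(\lambda/a)}$. In discrete time, Poisson summation and the second bound in \eqref{kaiser} show that the transform changes by $O(1)$ on $[-\pi,\pi]$. Now $U_n(x)=0$ for $|x|\ge r_1$, and $U_n(x)\le\min(F(0),\beta|x|^{-A})$. For $|x|\le r_1$, condition (Z2) therefore gives
\[
\rho(ax)\le e^{-2(1-o(1))M\beta|x|^{-A}}\le e^{-2MU_n(x)+o(M)} .
\]
Since $\log L=o(M)$, we obtain $\|v\|\le e^{o(M)}$.

Next let $t=uL$ with $|u|\le1-\ve$, and solve $g_n'(y)=u$. The solution $y$ stays in a compact set. So the numbers $u_j=y/\sqrt{r_j^2+y^2}$ stay away from $\pm1$, and the points $t_j=u_jL/n$ add up to $t$. Restrict the convolution integral to unit neighborhoods of $t_1,\dots,t_{n-1}$, and use $\log I_0(x)\sim x$. Uniformly in $u$, this gives
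\[
\frac{\log v(t)}M+o(1)\ge\frac1n\sum_{j=1}^nr_j\sqrt{1-u_j^2}=g_n(y)-uy\ge F(u)-\frac\ve4 .
\]
The window $w=e^{-\ve M/2}v$ has both required properties.\qed

\subsection{Proof of Proposition \ref{p:ext}(b): optimality of the profile}

We may assume that $\|\nu\|=1$. Put $\varphi(z)=\hat\nu(az)$. Since $\nu$ is positive, $|\varphi(z)|\le\varphi(0)e^{M|\Im z|}$. Also $\Re\sqrt{1-z^2}\ge|\Im z|$. Hence $\log|\varphi|-M\Re\sqrt{1-z^2}$ is subharmonic and bounded above in $\Omega$. For fixed real $y$ it follows that
\begin{equation}\label{two}
\log\varphi(iy)\le M\sqrt{1+y^2}+\int\log|\varphi|\,d\omega_y,\qquad
d\omega_y=\frac{\sqrt{1+y^2}\,|x|\,dx}{\pi(x^2+y^2)\sqrt{x^2-1}}\quad(|x|>1).
\end{equation}
Here $\omega_y$ is the harmonic measure of $\Omega$ at $iy$. In the same way, Proposition \ref{p:phase} gives
\begin{equation}\label{grep}
g(y)=\sqrt{1+y^2}+\int\beta|x|^{-A}\,d\omega_y .
\end{equation}

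Let $\psi(x)=|\varphi(x)|^2\rho(ax)$, so that $\int\psi\,dx\le1/a$. The density of $\omega_y$ belongs to $L^{4/3}$. By the inequalities of Jensen and H\"older,
\begin{equation}\label{jensen}
\int\tfrac12\log^+\psi\,d\omega_y\le2\int\log(1+\psi^{1/4})\,d\omega_y\le2\log(1+Ca^{-1/4}).
\end{equation}
Given $\ve'>0$, condition (Z2) provides $\lambda_0>0$ such that
\[
\log|\varphi(x)|\le\tfrac12\log^+\psi(x)+(1+\ve')M\beta|x|^{-A}\qquad(1\le|x|\le\lambda_0/a).
\]
The set $|x|>\lambda_0/a$ has $\omega_y$-measure $O(a)$, and $|\varphi|\le\varphi(0)$ on it. Combining these bounds with \eqref{two}--\eqref{jensen}, we get
\[
\log\varphi(iy)\le(1+\ve')Mg(y)+O(\log T)+O(a)\log^+\varphi(0).
\]
The choice $y=0$ shows that $\log^+\varphi(0)=O(M)$. So for each fixed $y$, uniformly in $\nu$,
\begin{equation}\label{laplace}
\int e^{ayt}\,d\nu(t)=\varphi(iy)\le e^{Mg(y)+o(M)} .
\end{equation}
By compactness, there is a finite set $Y$ with $\min_{y\in Y}(g(y)-uy)\le F(u)+\ve/2$ on $[-1,1]$. Then
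\[
e^{-M(F(t/L)+\ve)}\le e^{-\ve M/2}\sum_{y\in Y}e^{ayt-Mg(y)}\qquad(|t|\le L).
\]
By \eqref{laplace}, the $\nu$-integral of the right side tends to $0$.\qed

\section{Gaussian estimates}\label{s:gauss}

We use two known inequalities for a centered Gaussian measure and closed symmetric convex sets. Anderson's inequality \cite{An} says that translating such a set does not increase its measure. Royen's correlation inequality \cite{Ro} says that the measure of an intersection of such sets is at least the product of their measures.

\subsection{Two general lemmas}

\begin{lem}\label{l:det}
Let $X$ be a centered Gaussian vector in $\R^N$ with covariance $\Gamma$. Then
\begin{align}
\Pr\Big(\min_jX_j>0,\ \sum_jX_j\le N\Big)&\le5^N\det(I+\Gamma)^{-1/2},\label{simplex}\\
\Pr\Big(\max_j|X_j|\le1\Big)&\ge3^{-N}\det(I+\Gamma)^{-1/2}.\label{cube}
\end{align}
\end{lem}

\noindent{\sc Proof.} Recall that $\mathbb Ee^{-|X|^2/2}=\det(I+\Gamma)^{-1/2}$. The simplex in \eqref{simplex} is covered by $\binom{2N}N\le4^N$ unit cubes. By Anderson's inequality, each has probability at most $\Pr(\max|X_j|\le\frac12)\le e^{N/8}\,\mathbb Ee^{-|X|^2/2}$. This gives \eqref{simplex}. For \eqref{cube}, tile $\R^N$ by translates of $[-1,1]^N$. Anderson's inequality yields
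\[
\mathbb Ee^{-|X|^2/2}\le\Big(1+2\sum_{k\ge1}e^{-(2k-1)^2/2}\Big)^N\Pr\big(\max|X_j|\le1\big),
\]
and the number in brackets is less than $3$.\qed

\medskip
The second lemma is the usual Cameron--Martin lower bound for persistence (cf.\ \cite{FFN}), written in dual form.

\begin{lem}\label{l:shift}
Let time be continuous, and let $r>0$ be a continuous function on $[-L,L]$. Suppose that $\int r\,d\nu\le K\|\nu\|$ for all finite positive measures $\nu$ on $[-L,L]$. Then
\[
P(T)\ge e^{-2K^2}\,\Pr\big(|f|\le r\text{ on }[-L,L]\big).
\]
\end{lem}

\noindent{\sc Proof.} The Cameron--Martin ball of radius $K$ is compact and convex in $C[-L,L]$, and the maximum of $\int h\,d\nu$ over it is $K\|\nu\|$. Suppose that it missed the closed convex set $\{h\ge r\}$. The Hahn--Banach theorem would then give a measure $\nu$, necessarily positive, with $K\|\nu\|<\int r\,d\nu$. So the ball contains some $h\ge r$. The event $|f-2h|\le r$ implies $f>0$. By the Cameron--Martin formula and symmetry, its probability is at least $e^{-2K^2}\Pr(|f|\le r)$.\qed

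\subsection{Positive paths with small integrals}

\begin{lem}\label{l:upper}
Assume (B) or (S). Fix disjoint closed intervals $J_1,\dots,J_k\subset[-1,1]$ of positive length, and numbers $G_1,\dots,G_k>0$. Let $\mathcal A$ be the event that, for every $i$, $f>0$ on $LJ_i$ and $\int_{LJ_i}f\,dt\le Te^{-mG_i}$. As $T,m\to\infty$,
\[
-\log\Pr(\mathcal A)\ge L\sum_i|J_i|\,\Psi(mG_i)-o(T\Psi(m)).
\]
\end{lem}

\noindent{\sc Proof.} Put $G_*=\max G_i$. In discrete time let $h=1$ and $Y_j=f(j)$. In continuous time let
\begin{equation}\label{avg}
Y_j=\frac1h\int_{jh}^{(j+1)h}f(t)\,dt .
\end{equation}
Under (B) we fix $h\le1$ with $hE\subset[-\pi,\pi]$. Under (S) we take $h=h_0m^{-1/\gamma}$, where $d(\pi/h_0)^\gamma=G_*$. Averaging multiplies $\mu$ by $(\sin\frac{h\lambda}2/\frac{h\lambda}2)^2$, which is at least $4/\pi^2$ for $|h\lambda|\le\pi$. So in all cases the covariance of $Y$ dominates the Toeplitz form $\big(\frac1{2\pi}\int_{-\pi}^\pi e^{i(j-l)\theta}s_0(\theta)\,d\theta\big)_{j,l}$ with symbol $s_0(\theta)=\min(1,\rho(\theta/h))$.

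Let $s=\max(s_0,e^{-2mG_*})$. Then $-(2m)^{-1}\log s$ converges boundedly and almost everywhere to a function $\kappa$. Under (B), $\kappa=0$ on $hE$ and $\kappa=G_*$ elsewhere. Under (S), $\kappa(\theta)=d|\theta/h_0|^\gamma$. In both cases
\begin{equation}\label{kappa}
\frac m{2\pi}\int_{-\pi}^\pi(G_i-\kappa)_+\,d\theta=h\,\Psi(mG_i).
\end{equation}

Let $B_i$ be the set of $j$ for which $Y_j$ involves only times in $LJ_i$. Its size is $n_i\sim L|J_i|/h$, and $N=\sum n_i$ satisfies $Nm\asymp T\Psi(m)$. On the index set $\bigcup B_i$, let $\Gamma$ be the covariance matrix of $Y$. Let $S$ and $S'$ be the Toeplitz matrices with symbols $s$ and $\log s$, and let $W$ be diagonal with entry $e^{mG_i}$ on $B_i$.

On $\mathcal A$, the vector $WY$ is positive and its sum is $O(N)$. Apply \eqref{simplex} to a small constant multiple of $WY$. Since $WSW\le W\Gamma W+I$, we get
\begin{equation}\label{PA}
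\Pr(\mathcal A)\le e^{O(N)}\det(I+WSW)^{-1/2}.
\end{equation}
The Golden--Thompson inequality \cite{Bh}, applied on each exterior power, gives $\det(I+e^{H_1}e^{H_2})\ge\det(I+e^{H_1+H_2})$ for Hermitian $H_1,H_2$. The logarithm is operator concave and $S$ is a compression of multiplication by $s$, so $\log S\ge S'$. Therefore
\[
\log\det(I+WSW)\ge\tr Z_+,\qquad Z=2\log W+S',
\]
where $Z_+$ is the positive part of $Z$.

The unit vectors $e_{i,\theta}=n_i^{-1/2}(e^{\sqrt{-1}\,j\theta})_{j\in B_i}$ resolve the identity with weights $n_i\,d\theta/(2\pi)$. Moreover, $\langle Ze_{i,\theta},e_{i,\theta}\rangle=2mG_i+(\mathcal F_{n_i}*\log s)(\theta)$, where $\mathcal F_n$ is the Fej\'er kernel. After division by $2m$, this converges to $G_i-\kappa$ in $L^1$. Hence
\[
\tr Z_+\ge\sum_i\frac{n_i}{2\pi}\int_{-\pi}^\pi\langle Ze_{i,\theta},e_{i,\theta}\rangle_+\,d\theta
=2m\sum_i\frac{n_i}{2\pi}\int_{-\pi}^\pi(G_i-\kappa)_+\,d\theta+o(Nm).
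\]
The lemma follows from \eqref{kappa} and \eqref{PA}.\qed

\subsection{Small balls on long intervals}

The matching estimate rests on an eigenvalue count of Landau's type \cite{La}.

\begin{lem}\label{l:ball}
Assume (B) or (S), in continuous time. Let $m\to\infty$ with $m=O(T^b)$ for some $b<1$. Then
\[
-\log\Pr\Big(\sup_{[0,T]}|f|\le e^{-m}\Big)\le(1+o(1))\,T\Psi(m).
\]
\end{lem}

\noindent{\sc Proof.} \emph{Step 1.} We prove the bound $(|E|/2\pi+o(1))Tm$, uniformly over all spectral measures of mass at most $1$ supported in a fixed compact set $E$. This covers (B). By a change of time scale, we may assume that $E\subset[-1,1]$.

Fix $b<b'<1$ and a small $\ve>0$. We use Gevrey cutoff functions, whose Fourier transforms are $O(e^{-|x|^{b'}})$. Choose a real $\phi$ such that $\hat\phi$ is such a cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Poisson summation gives $f(t)=\sum_j\phi(t-j)f(j)$.

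Let $N$ be the number of integers in $[-\ve T,(1+\ve)T]$, and let $\Gamma$ be the covariance matrix of $f$ at these integers. The remaining part of the series has expected supremum $o(e^{-m})$ on $[0,T]$. So it is bounded by $e^{-m}/2$ with probability at least $1/2$. Put $r=e^{-m}/(2C_0)$, where $C_0=\sup_t\sum_j|\phi(t-j)|$. The correlation inequality and \eqref{cube} give
\begin{equation}\label{sb}
\Pr\Big(\sup_{[0,T]}|f|\le e^{-m}\Big)\ge\tfrac12\,3^{-N}\det(I+r^{-2}\Gamma)^{-1/2}.
\end{equation}

Relabel the integers as $1,\dots,N$, and put $\theta_l=2\pi l/N$. Let $V\subset\mathbb C^N$ consist of the vectors $x$ with two properties. First, $x_j=0$ unless $\ve\le j/N\le1-\ve$. Second, $x_j=\sum_l\xi_le^{-i\theta_lj}$, where only those $\theta_l$ occur whose distance from $E$, modulo $2\pi$, is at least $\ve$. If $E_{2\ve}$ is the $2\ve$-neighborhood of $E$, then $V$ has codimension at most
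\[
N'=\Big(\frac{|E_{2\ve}|}{2\pi}+2\ve\Big)N+2
\]
for large $N$. Take a Gevrey cutoff $\chi$ supported in $(0,1)$ and equal to $1$ on $[\ve,1-\ve]$. For $x\in V$ and $\lambda\in E$, Poisson summation gives
\[
\Big|\sum_jx_je^{i\lambda j}\Big|=\Big|\sum_l\xi_l\sum_j\chi(j/N)e^{i(\lambda-\theta_l)j}\Big|\le CN^2e^{-(\ve N)^{b'}}|x|\le r|x|.
\]
So at most $N'$ eigenvalues of $\Gamma$ exceed $r^2$. Such an eigenvalue $\sigma$ contributes at most $2\log(1/r)+\sigma$ to $\log\det(I+r^{-2}\Gamma)$. Each of the others contributes at most $\log2$. Since $\tr\Gamma\le N$, the logarithm of the determinant is at most $2N'm+O(N)$. We insert this in \eqref{sb} and let $\ve\to0$.

\emph{Step 2.} Assume (S), put $\Lambda=(m/d)^{1/\gamma}$, and fix $k$. Write $f$ as a sum of independent processes $f_0,\dots,f_k,f_\infty$. The spectrum of $f_j$ lies in $j/k\le|\lambda|/\Lambda<(j+1)/k$, and $f_\infty$ carries the rest. We require each of them to be bounded by $e^{-m}/(k+2)$ on $[0,T]$.

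The variances of $f_\infty$ and $f_\infty'$ are $o(e^{-2m})$. So $f_\infty$ meets the requirement on a unit interval with probability at least $1/2$. By the correlation inequality, it does so on $[0,T]$ with probability at least $2^{-T-1}$.

For $j\le k$ and large $m$, the process $e^{m((j/k)^\gamma-1/k)}f_j(t/\Lambda)$ has variance at most $1$. Its spectrum lies in a fixed compact set of measure $2/k$. We apply Step 1 to it on $[0,\Lambda T]$. By independence, the total cost is at most
\[
\frac{\Lambda Tm}\pi\Big(\frac1k\sum_{j=0}^k\Big(1-\Big(\frac jk\Big)^\gamma+\frac1k\Big)+o(1)\Big).
\]
As $k\to\infty$, the Riemann sum tends to $\gamma/(\gamma+1)$, which gives $T\Psi(m)$.\qed

\section{Proof of Theorem \ref{t:main}: zeros of finite and infinite order}\label{s:main}

We treat both parts together. In case (Z1), put $M=\frac\alpha2\log T$ and $F\equiv1$. The claim in both cases is then $-\log P(T)\sim L\int_{-1}^1\Psi(MF(u))\,du$. By stationarity we work on $[-L,L]$. In discrete time we may take $T$ to be an even integer, since $P$ is monotone. Fix a small $\ve>0$.

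\subsection{Upper bound for $P(T)$}

There is a window $w$ such that
\begin{equation}\label{win}
w(t)\ge e^{M(F(t/L)-\ve)}\ \text{ for }|t|\le(1-\ve)L,\qquad \frac{T^2/\|w\|^2}{T\Psi(M)}\to\infty .
\end{equation}
Under (Z2) this follows from Proposition \ref{p:ext}(a). Under (Z1), take $w(t)=e^{M(1-\ve)}\chi(t/L)$, where $\chi\ge0$ is smooth, supported in $[-1,1]$ and equal to $1$ on $[-1+\ve,1-\ve]$. On the support of $\mu$, the transform of $\chi(t/L)$ is $O(L(1+L|\lambda|)^{-n})$ for every $n$. Hence $\|w\|^2\le T^{1-\alpha\ve+o(1)}$, and \eqref{win} holds.

Choose disjoint closed intervals $J_i\subset[-1+\ve,1-\ve]$ on which $F>\ve$, and put $G_i=\min_{J_i}F-\ve$. If $f>0$ on $[-L,L]$ and $\int wf\,dt\le T$, then the event $\mathcal A$ of Lemma \ref{l:upper} occurs with $m=M$. Therefore
\[
P(T)\le e^{-T^2/(2\|w\|^2)}+\Pr(\mathcal A).
\]
Recall that $\Psi$ is a constant multiple of a power. By \eqref{win} and Lemma \ref{l:upper},
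\[
\liminf_{T\to\infty}\frac{-\log P(T)}{L\Psi(M)}\ge\sum_i|J_i|\,\frac{\Psi(G_i)}{\Psi(1)} .
\]
As the intervals are refined and $\ve\to0$, the right side tends to $\int_{-1}^1\Psi(F(u))\,du/\Psi(1)$.

\subsection{Lower bound for $P(T)$}

A stationary sequence is the restriction to $\Z$ of the process on $\R$ with the same spectral measure. So it is enough to consider continuous time.

Put $r(t)=e^{-M(F(t/L)+\ve)}$. We claim that Lemma \ref{l:shift} applies with $K^2=T$ for large $T$. Under (Z2) this follows from Proposition \ref{p:ext}(b). For (Z1), note that a positive measure $\nu$ on $[-L,L]$ has $\Re\hat\nu(\lambda)\ge\hat\nu(0)/2$ when $|\lambda|\le1/L$. Thus
\begin{equation}\label{cap}
\hat\nu(0)^2\le\frac{4\|\nu\|^2}{\mu([-1/L,1/L])} .
\end{equation}
The denominator is $T^{-1-\alpha+o(1)}$ and $r^2=T^{-\alpha(1+\ve)}$, which proves the claim.

Divide $[-1,1]$ into equal intervals $J_1,\dots,J_k$. Lemma \ref{l:shift}, the correlation inequality and Lemma \ref{l:ball} give
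\[
-\log P(T)\le2T+(1+o(1))\,L\sum_i|J_i|\,\Psi\big(M(\max_{J_i}F+\ve)\big).
\]
Lemma \ref{l:ball} applies because $M$ is $O(\log T)$ or $O(T^{1-p})$. Since $T=o(T\Psi(M))$, we finish by letting $k\to\infty$ and $\ve\to0$.\qed

\section{Proof of Theorem \ref{t:gap}: a spectral gap}\label{s:gap}

\subsection{The phase function of an arc}

Let $T$ be an integer, $N=T+1$, $\sigma=\sin\frac\delta2$ and $\tau=\cos\frac\delta2$. Let $\Gamma$ be the covariance matrix of $f(0),\dots,f(T)$. We regard $\mu$ as a measure on an arc of the unit circle. This arc has capacity $\tau$. Since $\rho>0$ almost everywhere on it, $\mu$ is regular by the Erd\H os--Tur\'an criterion \cite[Chaps.~3 and 4]{ST}. We use two consequences of regularity.

First, the monic orthogonal polynomial of degree $n$ has norm $\tau^{n+o(n)}$. As $\det\Gamma$ is the product of the squared norms for $n\le T$,
\begin{equation}\label{reg1}
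\log\det\Gamma=T^2\log\tau+o(T^2).
\end{equation}
Second, uniformly over polynomials $q$ of degree at most $T$,
\begin{equation}\label{reg2}
\max_{\delta\le|\lambda|\le\pi}|q(e^{i\lambda})|\le e^{o(T)}\|q\|_{L^2(\mu)} .
\end{equation}

Consider the matrix
\[
\Theta(z)=\frac1\tau\begin{pmatrix}e^{iz/2}&\sigma\\ \sigma&e^{-iz/2}\end{pmatrix},\qquad\det\Theta=1,\qquad\tr\Theta=\frac{2\cos(z/2)}\tau,
\]
and let $U_0(z)$ be the logarithm of its spectral radius. The function $U_0$ is continuous, vanishes on $[\delta,2\pi-\delta]+2\pi\Z$, and is harmonic elsewhere. Also $U_0(z)=\frac12|\Im z|+O(1)$. The entries of $\Theta(iy)$ are the moduli of those of $\Theta(x+iy)$, so
\begin{equation}\label{ridge}
U_0(x+iy)\le g_0(y):=U_0(iy)=\mathop{\rm arccosh}\frac{\cosh(y/2)}\tau .
\end{equation}

Put $F_0(u)=\inf_y(g_0(y)-uy)$ for $|u|\le\frac12$. This function is continuous, and $F_0(\pm\frac12)=-\log\tau$. If $u=g_0'(y)$, then $F_0'(u)=-y$ and $1-4u^2=\sigma^2/(\sinh^2\frac y2+\sigma^2)$. Two integrations by parts give
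\begin{equation}\label{F0}
\int_{-1/2}^{1/2}F_0\,du=-\log\tau+\frac18\int_\R\frac{\sigma^2\,dy}{\sinh^2\frac y2+\sigma^2}=-\log\tau+\frac{\pi-\delta}4\tan\frac\delta2 .
\end{equation}
The last integral is evaluated with the variable $\tanh\frac y2$. By \eqref{reg1} and \eqref{F0}, the theorem is equivalent to
\begin{equation}\label{goal}
\log P(T)=-T^2\int_{-1/2}^{1/2}F_0\,du-\tfrac12\log\det\Gamma+o(T^2).
\end{equation}

\subsection{Upper bound for $P(T)$}

Fix $0<\ve<1$, let $n=\lfloor(1-\ve)T\rfloor$, and write
\[
\tr\Theta(z)^n=\sum_{k=0}^nv_ke^{i(k-n/2)z}.
\]
The coefficients form the Dolph--Chebyshev window \cite{Do}. Expanding the trace as a sum over closed paths shows that $v_k\ge\sigma^2$. The trace has modulus at most $2$ on the support of $\mu$, and it equals $2\cosh(ng_0(y))$ at $z=iy$. Since $g_0$ is differentiable, the G\"artner--Ellis theorem \cite{DZ} applies. For every $|u|<\frac12$ and every open interval $J\ni u$, it gives
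\[
\liminf_{n\to\infty}\frac1n\log\sum_{k/n-1/2\in J}v_k\ge F_0(u).
\]

For $0\le j\le T$, let $w_j$ be the sum of the $v_k$ with $j-(T-n)\le k\le j$. If $j/T\to x\in(0,1)$, the corresponding values of $k/n$ cover a neighborhood of $x$. Thus $\liminf T^{-1}\log w_j\ge(1-\ve)F_0(x-\frac12)$. By Fatou's lemma,
\begin{equation}\label{sumw}
\sum_j\log w_j\ge(1-\ve)T^2\int_{-1/2}^{1/2}F_0\,du-o(T^2).
\end{equation}

The transform of $w$ is that of $v$ times a sum of at most $N$ exponentials. So $\sum w_jf(j)$ has variance $O(T^2)$, and it exceeds $NT^3$ with probability at most $e^{-c_1T^6}$. Now apply \eqref{simplex} to $X_j=T^{-3}w_jf(j)$, and drop the identity matrix from the determinant. We obtain
\[
P(T)\le e^{-c_1T^6}+(5T^3)^N(\det\Gamma)^{-1/2}\prod_jw_j^{-1}.
\]
With \eqref{sumw} and $\ve\to0$, this is the upper bound in \eqref{goal}.

\subsection{Lower bound for $P(T)$}

Let $x\in\R^N$ satisfy $\langle\Gamma x,x\rangle=1$, and put $\varphi(z)=\sum_jx_je^{i(j-T/2)z}$. The function $\log|\varphi|-TU_0$ is bounded above, and it is subharmonic off $[\delta,2\pi-\delta]+2\pi\Z$. By \eqref{reg2} and the maximum principle, $|\varphi|\le e^{TU_0+o(T)}$ everywhere.

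Compute $x_j$ as a Fourier coefficient along the line $\Im z=-y$, use \eqref{ridge}, and minimize over $y$. Uniformly in $j$ and $x$, this gives
\[
|x_j|\le\exp\big\{TF_0(j/T-\tfrac12)+o(T)\big\}=:1/r_j .
\]
The maximum of $x_j^2$ over all such $x$ is $(\Gamma^{-1})_{jj}$, so $(\Gamma^{-1})_{jj}\le r_j^{-2}$. By the triangle inequality, $\langle\Gamma^{-1}\xi,\xi\rangle\le1$ for all $\xi$ in the box $\prod_j(0,r_j/N)$. Integration of the Gaussian density over this box gives
\[
P(T)\ge e^{-1/2}(2\pi)^{-N/2}(\det\Gamma)^{-1/2}\prod_j\frac{r_j}N .
\]
This is the lower bound in \eqref{goal}.\qed

\section{Proof of Theorem \ref{t:power}: power tails}\label{s:power}

\subsection{Reduction to the extremal problem}

Put $H=(\eta-1)/2$. For $T\ge1$, intervals $J$ with $|J|\ge1$, and all small $r>0$, we claim that
\begin{align}
\Pr\Big(\sup_{[0,T]}|f|\le r\Big)&\ge\exp(-CTr^{-1/H}),\label{rough1}\\
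\Pr\Big(f>0\text{ on }J,\ \int_Jf\,dt\le r|J|\Big)&\le\exp(-c_1|J|r^{-1/H}).\label{rough2}
\end{align}

For $T=1$ and the spectral density $(1+\lambda^2)^{-\eta/2}$, estimate \eqref{rough1} is the small ball bound for the Mat\'ern process \cite[Lemma~3]{VZ}. Our $\rho$ is dominated by a multiple of that density, so Anderson's inequality transfers the bound to $f$. The correlation inequality extends it to $T\ge1$.

For \eqref{rough2}, use $N=\lfloor|J|/h\rfloor$ consecutive averages \eqref{avg} inside $J$, with $h$ small. The frequencies $\lambda=(\theta+2\pi)/h$, $|\theta|\le\pi$, already contribute at least $c_2h^{2H}\theta^2$ to their symbol. By the inequality $\log S\ge S'$ from the proof of Lemma \ref{l:upper}, applied after adding a positive constant that we then let tend to $0$, their covariance determinant is at least $(c_3h^{2H})^N$. On the event in \eqref{rough2} we have $\sum Y_j\le2rN$. So \eqref{simplex} bounds its probability by $(Crh^{-H})^N$. Choosing $h^H=eCr$ gives \eqref{rough2}.

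We draw two conclusions. First, suppose that $\hat\nu(0)^2\le D\|\nu\|^2$ for all finite positive measures $\nu$ on $[-L,L]$, where $D/T\to\infty$. Lemma \ref{l:shift} with constant $r$, together with \eqref{rough1}, gives $-\log P(T)\le2r^2D+CTr^{-1/H}$. Taking $r=(T/D)^{H/\eta}$, we get
\begin{equation}\label{Dup}
-\log P(T)\le C\,T\,(D/T)^{1/\eta}.
\end{equation}

Second, suppose that a window $w$ satisfies $w\ge1$ on $J$ and $\|w\|^2\le|J|^2/D'$, where $D'/|J|\to\infty$. Split the persistence event according to whether $\int wf\,dt$ exceeds $r|J|$. By \eqref{rough2},
\[
P(T)\le e^{-r^2D'/2}+\exp(-c_1|J|r^{-1/H}).
\]
Taking $r=(|J|/D')^{H/\eta}$, we get, for large $T$,
\begin{equation}\label{Dlow}
-\log P(T)\ge c_4\,|J|\,(D'/|J|)^{1/\eta}.
\end{equation}

\subsection{The three cases}

(a) By \eqref{cap}, we may take $D=CT^{1+\alpha}$. Let $w(t)=\chi(t/L)$, where $\chi\ge0$ is smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Then $\|w\|^2\le CT^{1-\alpha}$. So we may take $J=[-L/2,L/2]$ and $D'\asymp T^{1+\alpha}$. Both \eqref{Dup} and \eqref{Dlow} now have order $T^{1+\alpha/\eta}$.

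\medskip
(b) Since $F\le F(0)$, Proposition \ref{p:ext}(b) allows $D=e^{2M(F(0)+\ve)}$. A multiple of the window in Proposition \ref{p:ext}(a) allows $J=[-1,1]$ and $D'=e^{2M(F(0)-2\ve)}$. Since $\log T=o(M)$ and $\ve$ is arbitrary, $\log(-\log P(T))\sim2MF(0)/\eta$. The value of $F(0)$ is given in \eqref{Fvalues}.

\medskip
(c) Inequalities \eqref{two} and \eqref{jensen} do not use (Z2). They remain valid with $a=\delta$, $M=\delta L$ and $y=0$. Since $\int|\log\rho(\delta x)|\,d\omega_0(x)<\infty$, they give $\hat\nu(0)\le Ce^{\delta L}\|\nu\|$. So we may take $D=C^2e^{\delta T}$.

In the other direction, let $w=k_{\delta,L}/I_0(\delta\sqrt{L^2-1})$. Then $w\ge1$ on $J=[-1,1]$. By \eqref{kaiser}, $|\hat k_{\delta,L}|\le2L$ on the support of $\mu$. So we may take $D'=e^{\delta T}T^{-C}$. Inequalities \eqref{Dup} and \eqref{Dlow} give $\log(-\log P(T))=\delta T/\eta+O(\log T)$.\qed

\begin{thebibliography}{99}

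\bibitem{An} T.W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, {\it Proc. Amer. Math. Soc.} {\bf 6} (1955).

\bibitem{BGT} N.M. Babayan, M.S. Ginovyan and M.S. Taqqu, Extensions of Rosenblatt's results on the asymptotic behavior of the prediction error for deterministic stationary sequences, arXiv:2006.00430.

\bibitem{Bh} R. Bhatia, {\it Matrix Analysis}, Springer, 1997.

\bibitem{BR} V.S. Buyarov and E.A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, {\it Sb. Math.} {\bf 190} (1999).

\bibitem{DM} A. Dembo and S. Mukherjee, Persistence of Gaussian processes: non-summable correlations, {\it Probab. Theory Related Fields} {\bf 169} (2017).

\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Do} C.L. Dolph, A current distribution for broadside arrays which optimizes the relationship between beam width and side-lobe level, {\it Proc. IRE} {\bf 34} (1946).

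\bibitem{FF} N. Feldheim and O. Feldheim, Long gaps between sign-changes of Gaussian stationary processes, {\it Int. Math. Res. Not.} (2015).

\bibitem{FFJNN} N. Feldheim, O. Feldheim, B. Jaye, F. Nazarov and S. Nitzan, On the probability that a stationary Gaussian process with spectral gap remains non-negative on a long interval, {\it Int. Math. Res. Not.} (2020).

\bibitem{FFM} N. Feldheim, O. Feldheim and S. Mukherjee, Persistence and ball exponents for Gaussian stationary processes, {\it Comm. Pure Appl. Math.} {\bf 78} (2025).

\bibitem{FFN} N. Feldheim, O. Feldheim and S. Nitzan, Persistence of Gaussian stationary processes: a spectral perspective, {\it Ann. Probab.} {\bf 49} (2021).

\bibitem{Ka} J.F. Kaiser and R.W. Schafer, On the use of the $I_0$-sinh window for spectrum analysis, {\it IEEE Trans. Acoust. Speech Signal Process.} {\bf 28} (1980).

\bibitem{KK} M. Krishna and M. Krishnapur, Persistence probabilities in centered, stationary, Gaussian processes in discrete time, {\it Indian J. Pure Appl. Math.} {\bf 47} (2016).

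\bibitem{La} H.J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, {\it Acta Math.} {\bf 117} (1967).

\bibitem{Ro} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, {\it Far East J. Theor. Stat.} {\bf 48} (2014).

\bibitem{Sl} D. Slepian, The one-sided barrier problem for Gaussian noise, {\it Bell System Tech. J.} {\bf 41} (1962).

\bibitem{ST} H. Stahl and V. Totik, {\it General Orthogonal Polynomials}, Cambridge University Press, 1992.

\bibitem{VZ} A. van der Vaart and H. van Zanten, Information rates of nonparametric Gaussian process methods, {\it J. Mach. Learn. Res.} {\bf 12} (2011).

\bibitem{XDZ} S.-X. Xu, D. Dai and Y.-Q. Zhao, Critical edge behavior and the Bessel to Airy transition in the singularly perturbed Laguerre unitary ensemble, {\it Comm. Math. Phys.} {\bf 332} (2014); arXiv:1309.4354.

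\end{thebibliography}
\end{document}
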